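# CORRECTED EULER PREDICTORS: GLOBAL STABILIZATION WITHOUT LOCAL EXPONENTIAL STABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

Karafyllis and Krstic showed that an Euler predictor with a locally bounded number of steps compensates any input delay from sampled measurements, if the plant is forward complete and a $C^1$ nominal feedback is both globally asymptotically and locally exponentially stabilizing. We remove the exponential hypothesis by applying the Euler scheme to the prediction error. The resulting predictor contains no integrals, and it works with a continuous feedback if and only if the plant is forward complete and the feedback is globally asymptotically stabilizing. For locally Lipschitz feedback, the number of steps is computed without a Lyapunov function, and every solution approaches an exact delay-free trajectory at any prescribed exponential rate. The method extends to plants that are only asymptotically controllable. We also show that the original scheme fails without exponential stability, and that on a class of smooth plants the exponential growth of our number of steps cannot be avoided.

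## 1. Introduction

Consider the system with input delay $\tau>0$

$$\dot x(t)=f(x(t),u(t-\tau)),\qquad x(t)\in\mathbb R^n,\ u(t)\in\mathbb R^m, \tag{1.1}$$

where $f\in C^1(\mathbb R^n\times\mathbb R^m;\mathbb R^n)$. Its delay-free version and the nominal closed loop under a feedback $k$ are

$$\dot x=f(x,u), \tag{1.2}$$

$$\dot\xi=F(\xi):=f(\xi,k(\xi)). \tag{1.3}$$

When (1.2) is forward complete, the delay can be compensated by applying $k$ to the exact future state [7,11]. That state is seldom available in closed form, and careless discretization may destroy stability even for linear systems [18]. The monograph [10] surveys the available approximations.

The closest earlier result is Theorem 1.1 of Karafyllis and Krstic [8]. It assumes forward completeness and a feedback $k\in C^1$ for which the origin of (1.3) is globally asymptotically stable (GAS) and locally exponentially stable (LES). Global stabilization is obtained from sampled measurements with an Euler predictor whose number of steps is locally bounded. That number is computed from two Lyapunov-type functions, and each step contains an integral. The replacement of these integrals by implementable formulae is left open in [8].

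Other approaches also restrict the plant or the feedback. Successive approximations [6] require a global Lipschitz condition. The Euler predictor of [9] requires a compact absorbing set and local exponential stabilizability. Sequential predictors [14,19] require a global Lipschitz condition together with exponential or input-to-state stability. Neural-operator predictors for the controller of [8] give semiglobal practical stability under input-to-state stability [3].

The role of LES in [8] is to absorb a numerical error proportional to the size of the state. However, the controller of [8] integrates a copy of (1.3) between samples, so it already possesses an exact trajectory of the plant. We approximate only the difference between that trajectory and the true one. The numerical error is then proportional to the preceding prediction error.

Let $r>0$ and $H:=\tau+r$. A *schedule* is a sequence of sampling times $0=T_0<T_1<\dots$ with $T_j\to\infty$ and $T_{j+1}-T_j\le r$. The controller uses only the samples taken at the times

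$$S_0=0,\qquad S_{i+1}=\min\{T_j:\ T_j\ge S_i+\tau\}, \tag{1.4}$$

so that $\tau\le S_{i+1}-S_i\le H$. It is given by

$$\dot z(t)=f(z(t),u(t)),\qquad u(t)=k(z(t)),\qquad t\in[S_i,S_{i+1}), \tag{1.5}$$

$$z(S_i)=z(S_i^-)+d_N,\qquad i\ge1, \tag{1.6}$$

where

$$\begin{aligned}d_0&=x(S_i)-z(S_i-\tau),\\ d_{j+1}&=d_j+h\big[f(z(t_j)+d_j,u(t_j))-f(z(t_j),u(t_j))\big],\qquad j=0,\dots,N-1.\end{aligned} \tag{1.7}$$

Here $h=\tau/N$, $t_j=S_i-\tau+jh$ and

$$N=N(s_i),\qquad s_i:=|x(S_i)|+|z(S_{i-1})|.$$

An update costs $2N$ pointwise evaluations of $f$. The initial data $x(0)=x_0$, $z(0)=z_0$ and $u|_{[-\tau,0)}=u_0$, with $u_0$ bounded and measurable, are arbitrary. We write

$$X(t):=|x(t)|+|z(t)|+\sup_{t-\tau\le\theta<t}|u(\theta)|,\qquad \sigma:=X(0).$$

**Theorem 1.1:** *Let $k$ be continuous, $k(0)=0$ and $f(0,0)=0$. For every $\tau,r>0$ the following are equivalent.*

*(i) System (1.2) is forward complete and the origin is GAS for (1.3).*

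*(ii) There exist a non-decreasing function $N:\mathbb R_+\to\{1,2,\dots\}$ and $\beta\in KL$ such that, for every schedule and all initial data, every maximal solution of (1.1), (1.4)–(1.7) is defined for all $t\ge0$ and satisfies*

$$X(t)\le\beta(\sigma,t),\qquad t\ge0. \tag{1.8}$$

Since $N$ is non-decreasing, it is locally bounded, also at the origin. For locally Lipschitz feedback we prove a stronger statement, which needs neither stability nor an equilibrium.

**Theorem 1.2:** *Let $k$ be locally Lipschitz and let (1.2) and (1.3) be forward complete. For every $\tau,r,\lambda>0$ and $\varepsilon\in(0,1]$ there is a non-decreasing $N:\mathbb R_+\to\{1,2,\dots\}$ with the following property. For every schedule and every solution of (1.1), (1.4)–(1.7), there is a solution $\xi$ of (1.3) on $[S_1,\infty)$ such that*

$$\max\big(|x(t+\tau)-\xi(t)|,\ |z(t)-\xi(t)|\big)\le\varepsilon P_0\,e^{-\lambda(t-S_1)},\qquad t\ge S_1, \tag{1.9}$$

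*where $P_0:=\min(1,|x(S_1)-z(S_1-\tau)|)$.*

The function $N$ is given by (2.3) and (3.2), which involve only finite-time reachability bounds and local bounds on $f$ and $k$. Under the hypotheses of [8], Theorem 1.2 gives the exponential estimate of [8] with the decay rate of the nominal system (Corollary 3.1). It also covers orbital stabilization and, after a clock is adjoined to the state, time-varying feedback.

The existence of a continuous stabilizer can be dispensed with as well.

**Theorem 1.3:** *Let $f(0,0)=0$ and let (1.2) be forward complete. Suppose there is $\beta_0\in KL$ such that for every $\zeta\in\mathbb R^n$ some measurable input $v$ generates a solution $\xi$ of (1.2) with $\xi(0)=\zeta$ and*

$$|\xi(t)|+|v(t)|\le\beta_0(|\zeta|,t),\qquad t\ge0. \tag{1.10}$$

*Then for every $\tau,r>0$ there is a map $U:\mathbb R^n\times[0,H]\to\mathbb R^m$ such that statement (ii) of Theorem 1.1 holds when $u(t)=k(z(t))$ in (1.5) is replaced by $u(t)=U(z(S_i),t-S_i)$.*

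Both hypotheses are necessary for any controller that achieves a $KL$ estimate for the state and the input. Forward completeness is forced on $[0,\tau]$, where the input is arbitrary. Condition (1.10) follows by taking $u_0=0$ and $v(t)=u(t-\tau)$.

Two further improvements might be hoped for: keeping the predictor of [8] unchanged, and making $N$ constant. Both are impossible in general (Proposition 5.2 and Theorem 5.3). On the other hand, the total number of Euler steps along each solution can be made finite (Proposition 5.1).

Several ideas are borrowed. The hybrid structure (1.5) comes from [8]. Integrating the deviation from a reference trajectory is Encke's classical method, and it underlies defect correction [15] and the parareal algorithm [13]. Prediction errors that decay independently of the state also occur in [14,19]. The shadowing of pseudo-trajectories whose errors decay fast enough is due to Hirsch [5] and Benaïm and Hirsch [2]; we use a state-dependent version. The ordered tubes of Section 4 are in the spirit of patchy feedbacks [1], and delay-free stabilization from asymptotic controllability goes back to [4]. The lower bound is an adversary argument of the kind used in information-based complexity [17].

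Section 2 analyzes the scheme (1.7). Section 3 proves Theorems 1.1 and 1.2, and Section 4 proves Theorem 1.3. Section 5 studies the cost of prediction, and Section 6 concludes. The Appendix proves two auxiliary statements.

*Notation.*

* $|\cdot|$ is the Euclidean norm or the induced matrix norm, $B_s$ is the closed ball of radius $s$ about the origin, and $f_x=\partial f/\partial x$. The integer part of $t$ is $[t]$.
* $K_\infty$ and $KL$ are the usual classes of comparison functions.
* System (1.2) is forward complete if its solutions exist for all $t\ge0$, for every initial state and every locally bounded measurable input.
* If (1.3) has non-unique solutions, GAS refers to all of them.
* We put $y(t):=x(t+\tau)$, so that $\dot y=f(y,u(t))$. The prediction error is $e(t):=y(t)-z(t)$.

## 2. Numerical Approximation of the Prediction Error

Throughout this section (1.2) is forward complete. We use two consequences.

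**(C1)** *The states reachable in bounded time, from a bounded set and with uniformly bounded inputs, form a bounded set* [12, Proposition 5.1].

**(C2)** *If $f(0,0)=0$, then for each $T>0$ there is a non-decreasing function $c$ such that $|x(t)|\le c(s)s$ on $[0,T]$ whenever $|x(0)|+\sup|u|\le s$.* This follows from (C1) and Gronwall's lemma.

To treat all three theorems together, we allow a general rule for the input.

**(H)** *Each $\zeta\in\mathbb R^n$ is assigned a non-empty set $\mathcal U(\zeta)\subset C^0([0,H];\mathbb R^m)$. For every $s\ge0$, the family $\mathcal U_s:=\bigcup_{|\zeta|\le s}\mathcal U(\zeta)$ is uniformly bounded and equicontinuous.*

On $[S_i,S_{i+1})$ the controller applies $u(t)=v(t-S_i)$ for some $v\in\mathcal U(z(S_i))$ and integrates $\dot z=f(z,u)$. The updates are (1.6), (1.7). By forward completeness, all closed-loop solutions exist for $t\ge0$.

By (C1) there is a non-decreasing function $\rho$, with $\rho(s)\ge s+1$, that has two properties:

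* every $v\in\mathcal U_s$ is bounded by $\rho(s)-1$;
* every solution of (1.2) that starts in $B_s$, and is driven by the restriction of some $v\in\mathcal U_s$ to a subinterval, stays in $B_{\rho(s)-1}$.

Define $R(s):=\rho(\rho(s))$ and

$$L(s):=\max_{|x|,|u|\le R(s)}|f_x(x,u)|,\qquad M(s):=\max_{|x|,|u|\le R(s)}|f(x,u)|, \tag{2.1}$$

$$\mu(s,h):=\sup|f_x(x,v(t))-f_x(x',v(t'))|. \tag{2.2}$$

The supremum is over $v\in\mathcal U_s$, $|t-t'|\le h$ and $x,x'\in B_{R(s)}$ with $|x-x'|\le M(s)h$. The function $\mu$ is non-decreasing in both arguments, and (H) gives $\mu(s,h)\to0$ as $h\to0$.

Given a non-increasing function $q:\mathbb R_+\to(0,1]$, choose positive integers $N=N(s)$ so that

$$2\tau R(s)\,e^{(\tau+H)L(s)}\left(\mu\Big(s,\frac\tau N\Big)+\frac{\tau L^2(s)}{N}\right)\le q(s). \tag{2.3}$$

The least such $N(s)$ is finite and non-decreasing in $s$. Any larger value is also admissible.

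**Theorem 2.1:** *Under (H) and (2.3), every closed-loop solution satisfies, for all $i\ge1$,*

$$|y(t)|,\ |z(t)|\le R(s_i)-1,\qquad t\in[S_i-\tau,S_{i+1}), \tag{2.4}$$

$$|e(t)|\le q(s_i)\min(1,|e(S_i-\tau)|),\qquad t\in[S_i,S_{i+1}). \tag{2.5}$$

The proof rests on the following relative error estimate, proved in the Appendix.

**Lemma 2.2:** *Let $y,z:[0,\tau]\to B_{R(s)-1}$ solve (1.2) with the same input $u$, a translated restriction of an element of $\mathcal U_s$. Put $e=y-z$, and let $d_j$ be given by the recursion in (1.7) with $t_j=jh$ and $d_0=e(0)$. Define*

$$\gamma:=\tau e^{\tau L(s)}\big(\mu(s,h)+hL^2(s)\big).$$

*If $\gamma|e(0)|\le1$, then $|d_N-e(\tau)|\le\gamma|e(0)|$.*

**Proof of Theorem 2.1:** Write $s=s_i$. By (1.4), the window $[S_i-\tau,S_i)$ lies in $[S_{i-1},S_i)$. Hence $z$ does not jump inside it, and the input comes from $\mathcal U_s$. Since $z(S_{i-1})$ and $y(S_i-\tau)=x(S_i)$ belong to $B_s$, both $y$ and $z$ stay in $B_{\rho(s)-1}$ on the window.

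In particular $|e(S_i-\tau)|\le2R(s)$, while (2.3) reads $2R(s)\gamma\le q(s)e^{-HL(s)}$. Thus Lemma 2.2 applies. Since $e(S_i)=e(S_i^-)-d_N$ and $2R(s)\ge1$, we get

$$|e(S_i)|\le q(s)e^{-HL(s)}\min(1,|e(S_i-\tau)|)\le1.$$

It follows that $y(S_i),z(S_i)\in B_{\rho(s)}$. Therefore $y$, $z$ and $u$ are bounded by $R(s)-1$ on $[S_i,S_{i+1})$, which completes (2.4). On this interval $|\dot e|\le L(s)|e|$, and (2.5) follows. ◁

We record three consequences. First, let $P_0=\min(1,|e(S_1-\tau)|)$, as in Theorem 1.2. Iterating (2.5) gives

$$|e(t)|\le P_i:=P_0\,q(s_1)\cdots q(s_i),\qquad t\in[S_i,S_{i+1}),\ i\ge1. \tag{2.6}$$

Second, since $y$ is continuous, (2.4) and (2.6) give for $i\ge1$

$$w_i:=|z(S_{i+1})-z(S_{i+1}^-)|\le2P_i,\qquad z(S_{i+1}),\,z(S_{i+1}^-)\in B_{R(s_i)}. \tag{2.7}$$

Third, suppose that $f(0,0)=0$ and that the elements of $\mathcal U_s$ are bounded by $a(s)$, where $a\in K_\infty$. Apply (C2) with $T=\tau+H$ and use $|z(S_1)|\le|y(S_1)|+P_0$. We obtain $\alpha\in K_\infty$, independent of the schedule, such that

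$$\sup_{[0,S_1+\tau]}|x|+\sup_{[0,S_1]}|z|+\sup_{[-\tau,S_1)}|u|+P_0\le\alpha(\sigma). \tag{2.8}$$

If $a(s)=O(s)$ as $s\to0$, then $\alpha$ can be chosen with the same property.

## 3. Proofs of Theorems 1.1 and 1.2

**First Step: Selection of the number of grid points**

Let $\mathcal U(\zeta)$ consist of the functions $k\circ\xi$, where $\xi$ solves (1.3) on $[0,H]$ with $\xi(0)=\zeta$. The controller (1.5) is then of the form studied in Section 2.

Under condition (i) of Theorem 1.1 we use Kurzweil's converse theorem in the form given in [16]. *If $F$ is continuous and the origin is GAS for (1.3), then there are a smooth function $V$ and $a_1,a_2\in K_\infty$ such that*

$$a_1(|x|)\le V(x)\le a_2(|x|),\qquad\nabla V(x)F(x)\le-V(x)\qquad\text{for all }x.$$

The nominal solutions starting in $B_s$ are therefore uniformly bounded on $[0,H]$. In the setting of Theorem 1.2 the same holds by continuity of the flow. In both cases these solutions are uniformly Lipschitz in time. Since $k$ is uniformly continuous on balls, (H) holds.

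For Theorem 1.1, define $N$ by (2.3) with

$$q(s)=\frac{e^{-H}}{2+4G(s)},\qquad G(s):=\max_{B_{R(s)}}|\nabla V|. \tag{3.1}$$

For Theorem 1.2, let $\Lambda(s)$ be the least Lipschitz constant of $F$ on $B_{R(s)}$, and define $N$ by (2.3) with

$$q(s)=\frac\varepsilon4\,e^{-(\Lambda(s)+\lambda)H}. \tag{3.2}$$

**Second Step: Analysis of the closed loop**

**Proof of Theorem 1.1:** Assume (i). By (2.6) and (3.1), both $P_i$ and $2G(s_i)P_i$ are at most $2^{-i}e^{-iH}P_0$ for $i\ge1$. Also $S_{i+1}-S_1\le iH$.

The function $e^{t-S_1}V(z(t))$ is non-increasing between updates. By (2.7), it increases at $S_{i+1}$ by at most $2^{-i}P_0$. Consequently, for $t\ge S_1$,

$$V(z(t))\le e^{-(t-S_1)}\big(V(z(S_1))+P_0\big),\qquad|x(t+\tau)-z(t)|\le e^{-(t-S_1)}P_0.$$

The bounds on $V$ and the condition $k(0)=0$ show that (2.8) applies. Together with $S_1\le H$ and $u=k(z)$, these estimates give (1.8).

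Conversely, assume (ii). On $[0,\tau]$ the plant receives an arbitrary bounded input from an arbitrary state, so (1.2) is forward complete. On $[0,\tau)$, $z$ is an arbitrary solution of (1.3). Taking $x_0=0$ and $u_0=0$, we see that every nominal solution $\xi$ extends to $[0,\tau]$ and satisfies $|\xi(t)|\le\beta(|\xi(0)|,0)$ there. By repetition it extends to $\mathbb R_+$.

Now choose $x_0=\xi(0)$, $z_0=\xi(\tau)$ and $u_0(\theta)=k(\xi(\theta+\tau))$. Then $x(t)=\xi(t)$, $z(t)=\xi(t+\tau)$ is a closed-loop solution, because all $d_j$ vanish. Its initial size $\sigma$ is bounded by a $K_\infty$ function of $|\xi(0)|$. Hence (1.8) implies that (1.3) is GAS. ◁

**Proof of Theorem 1.2:** For $i\ge1$ put

$$D_i:=3e^{\Lambda(s_i)H}P_i=\tfrac34\,\varepsilon\,e^{-\lambda H}P_{i-1}.$$

Then $D_i<1$ and $D_i\le P_{i-1}$. Fix $l\ge1$, and let $\xi_l$ be the solution of (1.3) that coincides with $z$ on $[S_l,S_{l+1})$. We claim that $\xi_l$ extends backward to $S_1$ and that

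$$|\xi_l(t)-z(t)|\le D_i,\qquad t\in[S_i,S_{i+1}),\ 1\le i\le l. \tag{3.3}$$

This is trivial for $i=l$. If it holds for $i+1$, then (2.7) gives

$$|\xi_l(S_{i+1})-z(S_{i+1}^-)|\le D_{i+1}+2P_i\le3P_i.$$

Continue $\xi_l$ backward over $[S_i,S_{i+1})$. As long as it is within distance $1$ of $z$, both solutions lie in $B_{R(s_i)}$ by (2.4). Gronwall's lemma then bounds their distance by $3P_ie^{\Lambda(s_i)H}=D_i<1$. Thus the continuation reaches $S_i$, and (3.3) follows by backward induction.

The sequence $\xi_l(S_1)$ is bounded. Let $\xi$ be the solution of (1.3) that starts at time $S_1$ from one of its limit points. It exists on $[S_1,\infty)$, and by continuous dependence it satisfies (3.3) for every $i\ge1$. Finally,

$$D_i\le\tfrac34\,\varepsilon P_0e^{-\lambda Hi},\qquad P_i\le\tfrac14\,\varepsilon P_0e^{-\lambda Hi}.$$

Since $t-S_1\le iH$ on $[S_i,S_{i+1})$, estimates (2.6) and (3.3) give (1.9). ◁

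**Corollary 3.1:** *In Theorem 1.2, suppose also that $f(0,0)=0$, $k(0)=0$ and that the solutions of (1.3) satisfy $|\xi(t)|\le\beta_0(|\xi(0)|,t)$ with $\beta_0\in KL$. Then*

$$\max(|x(t+\tau)|,|z(t)|)\le\beta_0(2\alpha(\sigma),t-S_1)+\alpha(\sigma)e^{-\lambda(t-S_1)},\qquad t\ge S_1.$$

*If $\beta_0(s,t)=c(s)\,s\,e^{-\omega t}$ with $c$ non-decreasing, and $\lambda\ge\omega$, then*

$$X(t)\le e^{-\omega t}C(\sigma),\qquad t\ge0, \tag{3.4}$$

*for a locally Lipschitz, non-decreasing function $C$ with $C(0)=0$.*

**Proof:** By (1.9) and (2.8), $|\xi(S_1)|\le2\alpha(\sigma)$, and the first estimate follows. In the second case we may take $\alpha(s)=O(s)$ at zero, since $k$ is locally Lipschitz. The first estimate, (2.8) and $u=k(z)$ then give $X(t)\le\tilde c(\sigma)\sigma e^{-\omega t}$ with $\tilde c$ non-decreasing. Replace $\tilde c$ by a locally Lipschitz, non-decreasing majorant. ◁

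GAS and LES together give a function $\beta_0$ of this exponential form. With $z_0=0$, inequality (3.4) therefore contains the estimate of [8, Theorem 1.1].

## 4. Asymptotically Controllable Systems

This section proves Theorem 1.3.

**First Step: Construction of the input rule**

For $j\in\mathbb Z$ put $b_j:=\beta_0(2^{j+1},0)+2^{j+1}$, and choose $\Theta_j>0$ with $\beta_0(2^{j+1},\Theta_j)\le2^{j-2}$. Let $\ell_j$ bound $|f_x(x,u)|$ for $|x|,|u|\le b_j$, and define

$$\Gamma_j:=\ell_j+\frac{\ln2}{\tau},\qquad\delta_j:=2^{j-2}e^{-\Gamma_j(\Theta_j+H)}.$$

Choose a finite $\delta_j$-net in the annulus $\{2^j\le|\zeta|\le2^{j+1}\}$. For each point of the net take an input from (1.10). Approximate it in $L^1(0,\Theta_j+H)$ by a continuous input with the same bound, so closely that the trajectory moves by at most $2^{j-2}$. We obtain finitely many solution–input pairs $(\xi,v)$ on $[0,\Theta_j+H]$, called *plans of level $j$*, with

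$$|v|\le b_j,\qquad|\xi|\le b_j-2^j,\qquad|\xi(t)|\le2^{j-1}\ \text{ for }t\ge\Theta_j. \tag{4.1}$$

A point $\zeta$ *lies on* such a plan *at stage* $\theta\in[0,\Theta_j]$ if $|\zeta-\xi(\theta)|\le\delta_je^{\Gamma_j\theta}$. This implies $|\zeta|\le b_j$.

Every $\zeta\ne0$ lies at stage $0$ on a plan belonging to its annulus, and $b_j\to0$ as $j\to-\infty$. Hence there is a least level $J(\zeta)$ of a plan on which $\zeta$ lies, and

$$2^{J(\zeta)}\le|\zeta|. \tag{4.2}$$

Among the plans of that level, choose one on which $\zeta$ lies at the largest possible stage $\theta(\zeta)$. The maximum exists by compactness. With $v$ the input of that plan, define

$$U(\zeta,t):=v(\theta(\zeta)+t),\qquad t\in[0,H].$$

Set also $U(0,\cdot)=0$, $J(0)=-\infty$ and $b_{-\infty}=\delta_{-\infty}=0$.

Take $\mathcal U(\zeta)=\{U(\zeta,\cdot)\}$. By (4.1) and (4.2), the elements of $\mathcal U_s$ are bounded by $\beta_0(2s,0)+2s$. They are equicontinuous, because plans of very negative level have uniformly small inputs and only finitely many other plans occur. Thus (H) and (2.8) hold. Define $N$ by (2.3) with

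$$q(s):=\tfrac12\min\big(\{1\}\cup\{\delta_j:\ 1\le2^j\le R(s)\}\big).$$

**Second Step: Analysis of the closed loop**

Write $J_i:=J(z(S_i))$. Call the step $i\ge1$ *good* if $w_i\le\delta_{J_i}$.

**Claim 1:** *On $[S_i,S_{i+1})$ we have $|z|,|u|\le b_{J_i}$. After a good step $J_{i+1}\le J_i$. If, after a good step, $J_{i+1}=J_i>-\infty$, then the stage has increased by at least $\tau$.*

The Claim is proved in the Appendix.

If $J_i\ge0$, then $1\le2^{J_i}\le R(s_i)$ by (4.2) and (2.4). Hence $w_i\le2P_i\le2q(s_i)\le\delta_{J_i}$, and the step is good. In all cases $w_i\le2^{1-i}P_0$. Define

$$\phi(\eta):=\eta+\sup\big(\{0\}\cup\{b_j:\ j<0,\ \delta_j<\eta\}\big).$$

This function is non-decreasing, and $\phi(\eta)\to0$ as $\eta\to0$. If step $i$ is not good, then

$$2^{J_{i+1}}\le|z(S_{i+1})|\le b_{J_i}+w_i\le\phi(2^{1-i}P_0). \tag{4.3}$$

Claim 1, (4.3) and (2.8) give $2^{J_i}\le\max(\alpha(\sigma),\phi(\alpha(\sigma)))$ for all $i\ge1$. Combining this with Claim 1, (2.6) and (2.8), we see that $\sup_{t\ge0}X(t)$ is bounded by a $K_\infty$ function of $\sigma$.

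Now fix a bound on $\sigma$ and an integer $j_0$. Choose $i_0$ with $\phi(2^{1-i_0})\le2^{j_0}$, and consider the steps $i\ge i_0$. Once $J_i\le j_0$, this inequality persists, by Claim 1 and (4.3). Moreover, every step with $J_{i+1}>j_0$ is good. During such steps the level does not increase, and it can remain equal to $j$ for at most $1+\Theta_j/\tau$ steps.

Hence $J_i\le j_0$ after a number of steps that depends only on $j_0$ and the bound on $\sigma$. Since $b_{j_0}\to0$ as $j_0\to-\infty$, and $P_i\le2^{-i}$, it follows that $X(t)\to0$, uniformly over all schedules and over bounded sets of initial data. This uniform convergence and the $K_\infty$ bound yield (1.8) by the standard construction of a $KL$ majorant (see [12, Proposition 2.5]). ◁

## 5. The Cost of Prediction

We first show that, near the equilibrium, the update can be reduced to multiplication by one fixed matrix.

**Proposition 5.1:** *Let $A_0=f_x(0,0)$. In Theorems 1.1 and 1.3 there is $s_*>0$ such that (1.8) remains valid when $d_N$ is replaced by $e^{\tau A_0}d_0$ at all updates with $s_i\le s_*$. The total number of evaluations of $f$ made by the updates on $[0,\infty)$ is then bounded by a non-decreasing function of $\sigma$.*

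**Proof:** On $[S_i-\tau,S_i)$ we have $\dot e=A(t)e$, where $A(t)=\int_0^1f_x(z+\theta e,u)\,d\theta$. Variation of constants gives

$$|e(S_i^-)-e^{\tau A_0}d_0|\le\tau e^{\tau L(s_i)}\sup_t|A(t)-A_0|\,|d_0|.$$

By (C2), $y$, $z$ and $u$ tend to zero uniformly on this window as $s_i\to0$. We may therefore choose $s_*\le1$ so that $s_i\le s_*$ implies

$$|d_0|\le1,\qquad\tau e^{(\tau+H)L(1)}\sup_t|A(t)-A_0|\le q(1).$$

Then (2.4) and (2.5) still hold, and these are the only properties of the update used to prove (1.8). Finally, $s_i\le2\beta(\sigma,(i-1)\tau)$. This bounds both the number and the cost of the remaining updates. ◁

We turn to the predictor of [8]. It uses (1.5) on each interval $[T_j,T_{j+1})$ and sets $z(T_j)=\zeta_N$, where

$$\zeta_0=x(T_j),\qquad\zeta_{l+1}=\zeta_l+\int_{lh}^{(l+1)h}f(\zeta_l,u(T_j-\tau+\theta))\,d\theta,\qquad h=\frac\tau N. \tag{5.1}$$

The integer $N$ is a locally bounded function of $x(T_j)$ and $\sup_{[T_j-\tau,T_j)}|u|$.

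Identify $\mathbb R^2$ with $\mathbb C$ and consider the polynomial plant and feedback

$$f(x,u)=\big(\mathrm i+|u-x|^2-|x|^4\big)x,\qquad k(x)=x. \tag{5.2}$$

The plant is forward complete, since $|u-x|^2-|x|^4\le2|u|^2+1$. The nominal system $\dot\xi=(\mathrm i-|\xi|^4)\xi$ is GAS. Thus Theorem 1.1 applies.

**Proposition 5.2:** *Consider (1.1), (5.2) with any $\tau>0$ and any $x_0\ne0$.*

*(a) With the predictor (5.1), for any schedule and any locally bounded $N$, the pair $(x(t),u(t))$ does not converge to zero.*

*(b) If the input is piecewise constant, with holding times bounded below by a positive constant, then $x(t)$ does not converge to zero.*

**Proof:** The state never vanishes, its argument increases at unit rate, and

$$\frac d{dt}\ln|x(t)|=|u(t-\tau)-x(t)|^2-|x(t)|^4. \tag{5.3}$$

(a) Suppose $(x,u)\to0$. The numbers $N_j$ used at the times $T_j$ are then bounded. Since $f(x,u)=(\mathrm i+o(1))x$ near the origin,

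$$z(T_j)=\big((1+\mathrm i\tau/N_j)^{N_j}+o(1)\big)\,x(T_j).$$

Uniformly for $t\in[T_j,T_{j+1})$, we also have $|z(t)|=(1+o(1))|z(T_j)|$ and $|x(t+\tau)|=(1+o(1))|x(T_j)|$. Therefore

$$\frac{|u(t)|}{|x(t+\tau)|}=\Big(1+\frac{\tau^2}{N_j^2}\Big)^{N_j/2}+o(1).$$

Hence there is $\delta>0$ with $|u(t-\tau)-x(t)|\ge\delta|x(t)|$ for large $t$. By (5.3), $|x(t)|$ is eventually increasing, a contradiction.

(b) Suppose $x\to0$, and let $h_0\in(0,1]$ be a lower bound for the holding times. Divide the late part of the time axis into consecutive intervals, of length between $h_0$ and $2h_0$, on which the applied input is constant and $|x|\le1$.

Take one such interval, of length $h$, and let $a$ be the value of $|x|$ at its left endpoint. Suppose the value at its right endpoint is at most $a$. The right side of (5.3) is at least $-1$, so $e^{-2}a\le|x|\le e^2a$ throughout the interval. On its first half we then have $|x(t)-x(t+h/2)|\ge e^{-2}a\sin(h/2)$.

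The integral of (5.3) over the interval is therefore at least $c_0a^2-2e^8a^4$, where $c_0>0$ depends only on $h_0$. For small $a$ this is positive, contrary to our supposition. Thus $|x|$ eventually increases from each endpoint to the next, a contradiction. ◁

Part (a) shows that LES cannot simply be deleted from [8, Theorem 1.1]. Part (b) shows that the continuous-time component (1.5) cannot in general be replaced by a zero-order hold.

Finally, we determine how fast the work must grow with the state. Let $n=m=3$, $k(x)=x$, $\tau=r=1$ and $T_i=i$. For an integer $\nu\ge2$ and $K>0$, let $\mathcal F(\nu,K)$ be the class of $C^\infty$ maps $f$ such that

$$f(x,x)=-x,\qquad|f(x,u)|\le K|x|,$$

and all partial derivatives of orders $1,\dots,\nu$ are bounded by $K(1+|x|)$. Every member satisfies the hypotheses of [8], and has the nominal closed loop $\dot\xi=-\xi$.

An *update rule* is any deterministic procedure that selects $z(i)$ in (1.5) at each time $i\ge0$. It may use all past signals and samples, unlimited memory and arithmetic, and adaptively chosen *queries*. A query returns the values of $f$ and all its derivatives at one point. The rule has *budget* $\mathcal B$ if it makes at most $\mathcal B(|x(i)|)$ queries at time $i$.

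**Theorem 5.3:** *For every $\nu\ge2$ there are constants $K,c,C>0$ with the following properties.*

*(a) The controller (1.4)–(1.7), with $z_0=0$ and one fixed function $N$, has budget $e^{C(1+s)}$ and achieves (3.4) with $\omega=1$ for every $f\in\mathcal F(\nu,K)$.*

*(b) For every $\mathcal B_0>0$ and every update rule with budget $\mathcal B_0e^{cs}$, there are $f\in\mathcal F(\nu,K)$ and an initial state for which $|x(t)|\to\infty$.*

**Proof:** (a) This part holds for any $K$. We may take $\rho(s)=e^{2K}s+1$ and $\Lambda=1$. Uniformly over the class, $R$, $L$ and $M$ are $O(1+s)$, and $\mu(s,h)=O((1+s)^2h)$. Thus (2.3) and (3.2), with $\varepsilon=\lambda=1$, hold for $N(s)=[e^{C_1(1+s)}]$ with a suitable constant $C_1$. Moreover, $s_1=|x(1)|$, and (2.6) gives $s_i\le2|x(i)|+1$ for $i\ge2$. Corollary 3.1 completes the proof.

(b) *The plants.* Fix a smooth $\chi:\mathbb R^3\to[0,1]$ with $\chi(0)=0$ and $\chi(w)=1$ for $|w|\ge1/10$. Fix a smooth $\varphi\ge0$ with compact support in $(1/2,1)$ and integral $1$. For $p_0\ge20$ put

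$$c=\frac1{40(\nu+1)},\qquad p_i=p_0e^i,\qquad\ell_i=e^{-4cp_i},\qquad\varepsilon_i=\ell_i^{\nu+1}=e^{-p_i/10}.$$

Write $x=(p,\theta_0,\theta_1)$ and define

$$f(x,u)=-x+\chi(u-x)\big(x+g(x)\big),\qquad g=(p,g_0,g_1).$$

For $p<p_0$ set $g_0=g_1=0$. For $p=p_ie^t$ with $i\ge0$ and $t\in[0,1)$, let $l\in\{0,1\}$ have the parity of $i$, and set

$$g_l=\psi_i(t)+(-1)^{[i/2]}\,p_i\,\varphi(t)\sin\theta_l,\qquad g_{1-l}=0.$$

Each $\psi_i$ is either zero or a bump

$$\psi_i(t)=\pm\,\ell_i^\nu\,\varphi\big((t-a_i)/\ell_i\big),\qquad(a_i,a_i+\ell_i)\subset(0,1/2). \tag{5.4}$$

A bump has integral $\pm\varepsilon_i$, and its derivatives up to order $\nu$ are bounded by a constant depending only on $\nu$ and $\varphi$. Hence all these plants lie in $\mathcal F(\nu,K)$, for a constant $K$ independent of $p_0$ and of the $\psi_i$.

*A diverging curve.* Suppose that the $\psi_i$ are bumps, and let $x(t)$ solve $\dot x=g(x)$ with $x(0)=(p_0,0,0)$. Then $p(t)=p_0e^t$. On $[i,i+1]$ the coordinate $\theta_l$ moves and the other one is constant. We claim that

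$$|\theta_l(i)-m_i\pi|\le\varepsilon_i/2 \tag{5.5}$$

for an integer $m_i$ that has the parity of $[i/2]$ and satisfies $|m_i|\le i/2$.

This holds for $i=0,1$. Assume it for $i$, and put $\vartheta=\theta_l-m_i\pi$. At time $i+1/2$, $\vartheta$ has the sign of the bump, and $\varepsilon_i/2\le|\vartheta|\le3\varepsilon_i/2$. During the next half unit of time, $\dot\vartheta=p_i\varphi\sin\vartheta$, so $\tan(\vartheta/2)$ is multiplied by $e^{p_i}$. Therefore

$$0\le\pi-|\vartheta(i+1)|\le8e^{-p_i}/\varepsilon_i=8e^{-0.9p_i}\le\varepsilon_{i+2}/2,$$

where the last inequality uses $p_i\ge20$. This proves (5.5) for $i+2$, with $m_{i+2}=m_i\pm1$.

In particular $|x(i)|\le2p_i$. The two signs in (5.4) lead to two values $Y_\pm$ of $\theta_l$, each held constant on $[i+1,i+2]$, with

$$|Y_+-Y_-|\ge2\pi-1,\qquad|Y_\pm|\le p_i. \tag{5.6}$$

*Choice of the bumps.* Take $u_0=0$. We choose $\psi_0,\psi_1,\dots$ successively, without altering any answer already given to a query, so that

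$$|u(t-1)-x(t)|\ge1/10\qquad\text{for all }t\ge0. \tag{5.7}$$

Then $\chi=1$ along the curve, so the curve is the closed-loop solution. Inequality (5.7) is clear on $[0,1)$.

Suppose that $\psi_0,\dots,\psi_{i-1}$ have been chosen and give (5.7) on $[0,i+1)$. Run the rule up to and including time $i$, on the plant with $\psi_j=0$ for $j\ge i$. It makes at most $Q_i=(i+1)\mathcal B_0e^{2cp_i}$ queries in total. If $p_0$ is large enough, then $2(Q_i+1)\ell_i\le1$ for every $i$. We can thus choose $a_i$ so that no queried point has first coordinate $p_ie^t$ with $t\in(a_i,a_i+\ell_i)$. Inserting the bump, with either sign, changes none of the answers and none of the samples $x(0),\dots,x(i)$.

The rule has now selected $z(i)$. The input that reaches the plant at time $i+1+t$ is $e^{-t}z(i)$, for $t\in[0,1)$. Let $a$ and $b$ be the components of $z(i)$ that correspond to $p$ and $\theta_l$. Suppose that (5.7) fails on $[i+1,i+2)$ for both signs. Then there are $t_\pm\in[0,1)$ with

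$$|ae^{-t_\pm}-p_{i+1}e^{t_\pm}|<\tfrac1{10},\qquad|be^{-t_\pm}-Y_\pm|<\tfrac1{10}.$$

The first inequality forces $a>0$, so $ae^{-t}-p_{i+1}e^t$ has derivative at most $-p_{i+1}$. Hence $|t_+-t_-|\le1/(5p_{i+1})$. Since $|be^{-t_+}|\le p_{i+1}$, we obtain

$$|Y_+-Y_-|\le\tfrac15+p_{i+1}\big(e^{1/(5p_{i+1})}-1\big)\le\tfrac35,$$

contradicting (5.6). One of the signs therefore gives (5.7) on $[i+1,i+2)$, whatever $\psi_{i+1}$ will be.

The plant obtained in this way belongs to $\mathcal F(\nu,K)$ and agrees with every answer. Its closed-loop solution satisfies $|x(t)|\ge p_0e^t$. ◁

On this class, the logarithm of the necessary and sufficient budget is thus of order $s$. Implicit or higher-order methods that access $f$ through queries can improve only the constants.

## 6. Concluding Remarks

A locally bounded number of Euler steps, with no integrals, suffices to implement every continuous globally stabilizing feedback for a forward complete plant, under any input delay and any sampling schedule with bounded gaps. For locally Lipschitz feedback, the implementation reproduces nominal trajectories up to an error that decays at any chosen exponential rate. Compared with [8], the controller must store the recent values of $z$, and it makes its first correction only at time $S_1$.

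As in [8], the model and the measurements are assumed exact, and (1.5) is realized in continuous time. Quantitative robustness to noise and model errors is not addressed here. The constants $c$ and $C$ in Theorem 5.3 do not match, and the best exponent, which may depend on $\nu$, remains to be found.

## Appendix

**Proof of Lemma 2.2:** Write $L=L(s)$ and $\mu=\mu(s,h)$. We have $\dot e=A(t)e$, where

$$A(t)=\int_0^1f_x\big(\theta y(t)+(1-\theta)z(t),\,u(t)\big)\,d\theta.$$

Both $y$ and $z$ are $M(s)$-Lipschitz. Hence $|A(t)|\le L$, and $|A(t)-A(t')|\le\mu$ whenever $|t-t'|\le h$. In particular $|e(t)|\le e^{Lt}|e(0)|$. For $t\in[t_j,t_{j+1}]$ it follows that

$$|\dot e(t)-\dot e(t_j)|\le\mu|e(t)|+L|e(t)-e(t_j)|\le(\mu+hL^2)\,e^{Lt_{j+1}}|e(0)|. \tag{A.1}$$

Put $\eta_j=d_j-e(t_j)$. Since $z(t_j)+d_j=y(t_j)+\eta_j$, the recursion gives

$$\eta_{j+1}=\eta_j+h\big[f(y(t_j)+\eta_j,u(t_j))-f(y(t_j),u(t_j))\big]-\int_{t_j}^{t_{j+1}}\big(\dot e(t)-\dot e(t_j)\big)\,dt. \tag{A.2}$$

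We prove by induction that

$$|\eta_j|\le t_j\,e^{Lt_j}(\mu+hL^2)\,|e(0)|. \tag{A.3}$$

This is clear for $j=0$. If it holds for some $j<N$, then $|\eta_j|\le\gamma|e(0)|\le1$, so $y(t_j)+\eta_j\in B_{R(s)}$. By (A.1) and (A.2),

$$|\eta_{j+1}|\le e^{Lh}|\eta_j|+h(\mu+hL^2)\,e^{Lt_{j+1}}|e(0)|,$$

which gives (A.3) for $j+1$. The case $j=N$ is the assertion. ◁

**Proof of Claim 1:** If $z(S_i)=0$, then $z$ and $u$ vanish on the interval, and a good step gives $z(S_{i+1})=0$.

Otherwise let $j=J_i$, and let $(\xi,v)$ and $\theta$ be the selected plan and stage. Put $\Delta=S_{i+1}-S_i\in[\tau,H]$. The functions $z(S_i+t)$ and $\xi(\theta+t)$ solve (1.2) with the same input. As long as both lie in $B_{b_j}$, Gronwall's lemma gives

$$|z(S_i+t)-\xi(\theta+t)|\le\delta_j\,e^{\Gamma_j\theta+\ell_jt}\le2^{j-2}.$$

By (4.1), they stay in that ball for all $t\in[0,\Delta)$. This proves the bounds on $z$ and $u$.

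Since $\Delta\ge\tau$, we have $e^{\ell_j\Delta}\le\frac12e^{\Gamma_j\Delta}$ and $1\le\frac12e^{\Gamma_j(\theta+\Delta)}$. A good step therefore gives

$$|z(S_{i+1})-\xi(\theta+\Delta)|\le\delta_j\,e^{\Gamma_j\theta+\ell_j\Delta}+\delta_j\le\delta_j\,e^{\Gamma_j(\theta+\Delta)}\le2^{j-2}.$$

If $\theta+\Delta\le\Theta_j$, then $z(S_{i+1})$ lies on the same plan at stage $\theta+\Delta$. So either its level is smaller than $j$, or its level is $j$ and its stage is at least $\theta+\tau$. If $\theta+\Delta>\Theta_j$, then (4.1) gives $|z(S_{i+1})|<2^j$, and $J_{i+1}<j$ by (4.2). ◁
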